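# Addition Spectra of Chaotic Quantum Dots: Sharp Limits on the Effect of Geometry at Strong Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the capacitive energy fluctuations $\delta\chi$ of a clean hard-wall quantum dot can be in the limit of strong Coulomb interaction. The results are proved for exact ground states. For up to $N$ electrons in a dot of area $\pi R^2$ and any shape, $\delta\chi$ is asymptotically at most $19\sqrt N e^2/\epsilon R$. The order $\sqrt N$ is optimal. It is reached by simply connected chaotic billiards, and up to logarithms by a long half-stadium, because a crystal chain at the walls is frustrated for every second electron number. Moreover, every finite list of capacitive energies occurs in some chaotic dot, so chaos implies no universal distribution in this limit.

---

Coulomb blockade spectroscopy probes how interactions and chaotic motion combine in a many-electron ground state. The central quantity is the capacitive energy

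$$\chi_N=E_{N+1}-2E_N+E_{N-1},\tag{1}$$

with mean $\langle\chi\rangle$ and standard deviation $\delta\chi$ taken over a window $N_1\le N\le N_2$. For weak interactions, theory gives a universal distribution whose width is of the order of the level spacing [1]. Some experiments found fluctuations of that size [2], and others found much larger ones [3].

Ahn, Richter and Lee [4] studied three chaotic billiards with up to 27 electrons by Hartree-Fock numerics. They found a crossover to a regime where $\delta\chi$ grows roughly linearly with the interaction strength. The slope depended on the shape, and they traced the effect to charge order at the edge.

Their findings leave two questions: (i) does the linear law hold for exact ground states, and how large can its slope be? (ii) Does any universality survive among chaotic dots?

Here we prove the following answers.

(i) The linear law is asymptotically exact. At fixed area, the largest slope over all shapes has order $\sqrt N$.

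(ii) The shape of a chaotic dot can be chosen to produce any prescribed finite stretch of the addition spectrum.

Other studies of strong interactions found fluctuations on the scale of the charging energy $e^2/\epsilon R$ or below. A classical disordered island has $\delta\chi\sim\langle\chi\rangle$ [5], and a clean parabolic Coulomb island shows periodic dips of about 15% [6]; see also the quantum calculations [7]. Negative $\chi_N$ is known for screened interactions [6,8], for designed external potentials [9], and for molecular complexes [10]. We use only walls and the bare Coulomb force. To our knowledge, neither a shape-independent bound of order $\sqrt N$ nor clean dots attaining it were known. One step of our proof is due to Di Marino, Lewin and Nenna [11].

We model a dot by a bounded connected Lipschitz domain $D$ of area $\pi R^2$ with Dirichlet walls. With lengths in units of $R$ and energies in units of $\hbar^2/2m^*R^2$,

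$$H=-\sum_i\nabla_i^2+gW(X),\qquad W(X)=\sum_{i<j}\frac1{|x_i-x_j|}.\tag{2}$$

Here $g=2R/a_B^*$ is the energy $e^2/\epsilon R$ in these units. Let $X_N$ minimize $W$ among $N$-point subsets of $\overline D$, and put

$$U_N=W(X_N),\qquad \mu_N=U_N-U_{N-1},\qquad \kappa_N=\mu_{N+1}-\mu_N .$$

The letters $c,C$ denote positive absolute constants that may change from line to line.

Our examples belong to two provably chaotic classes. Dispersing billiards are bounded by finitely many arcs that bulge into the dot and meet without cusps [12]. A half-stadium is a stadium cut along its long axis, and it inherits the ergodicity of the stadium [13].

The main results are these.

**(A)** *For every dot and every fixed window, as $g\to\infty$,*

$$\chi_N=g\kappa_N+O(g^{2/3}),\qquad \delta\chi=g\,\delta\kappa+O(g^{2/3}).\tag{3}$$

*This holds for exact and for unrestricted Hartree-Fock energies, with or without spin. For each $N_1$, the slope $\delta\kappa$ is positive once $N_2$ is large enough.*

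**(B)** *For every dot and every $N\ge1$,*

$$-34\sqrt N\le\kappa_N\le4\sqrt N .\tag{4}$$

*In particular $\delta\kappa\le19\sqrt{N_2}$.*

**(C)** *For all large $N$ there is a half-stadium with $\delta\kappa\ge c\sqrt N/(\ln N)^{12}$ on the window $[N,2N]$. There is also a simply connected dispersing billiard with $(-1)^n\kappa_n\ge c\sqrt N$ throughout this window, and hence with $\delta\kappa\ge c\sqrt N$.*

**(D)** *For every $M$ there is $c_M>0$ with the following property. For all large $N$ and all real $f_1,\dots,f_M$ with $|f_k|\le c_M\sqrt N$, some simply connected dispersing billiard has exactly $\kappa_{N+k}=f_k$ for $k=1,\dots,M$.*

We begin with (A), which follows from standard arguments. Clearly $E_N\ge gU_N$. Within a small distance $\ell$ of each point of $X_N$, the dot contains a disk of radius proportional to $\ell$. The Slater determinant of the lowest modes of these disjoint disks has energy at most $gU_N+O(g\ell+\ell^{-2})$. Taking $\ell=g^{-1/3}$ gives Eq. (3). It also shows that the ground state concentrates on the minimizers of $W$.

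Next let $\nu$ be the equilibrium measure of $\overline D$ and $I=\iint|x-y|^{-1}d\nu\,d\nu$. It is classical that $2U_N/N^2\to I$ [14]. If $\kappa_N$ were eventually constant, we would have $U_N=IN^2/2+O(N)$. Split $N\nu$ into $N$ measures of unit mass, all but $O(h^{-2})$ of them supported in squares of side $h$. Sampling one point from each gives

$$U_N\le \frac{IN^2}{2}-\frac{N-O(h^{-2})}{2\sqrt2\,h}.$$

Since $h$ is arbitrary, this is a contradiction. This proves (A).

We turn to (B). For an $n$-point set $X$, let $\bar V(X)$ be the average over $D$ of its Coulomb potential. Let $V^*(X)=\max_i\sum_{j\ne i}|x_i-x_j|^{-1}$ be the highest potential felt by an electron. The key estimate is a discrete form of the Maria-Frostman maximum principle [14]: *every planar $n$-point set satisfies*

$$\bar V(X)\le V^*(X)+4\sqrt n .\tag{5}$$

To prove it, fix $b>0$ and set

$$G_0(s)=\frac1{5b}\int_0^{5b}\frac{dt}{\sqrt{s+t^2}},\qquad G_0'(s)=-\frac1{2s\sqrt{s+25b^2}} .$$

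Let $G=G_0$ for $s\ge b^2$, and continue $G$ by its tangent line for $s<b^2$. Then $G$ is $C^1$, convex and decreasing, and

$$G(s)\le\min\Big\{\frac1{\sqrt{s+b^2}},\frac2{3b}\Big\}\qquad(s\ge-b^2).\tag{6}$$

Indeed, $bG(-b^2)=\frac15\operatorname{arsinh}5+26^{-1/2}<\frac23<2^{-1/2}$, which settles $s\le b^2$. For $s\ge b^2$, the quantity $\sqrt s\,G(s)$ is a convex function of $v=b^2/s\in[0,1]$. It equals 1 at $v=0$ and is below $\frac12$ at $v=1$. It is therefore at most $1-v/2\le(1+v)^{-1/2}$.

Put the origin at a global maximum of $u(y)=\sum_jG(|y-x_j|^2)$ in the plane. For $r>b$, the planar Laplacian of $G(r^2)$ is $(r^2+25b^2)^{-3/2}>0$. Hence some electron has $|x_i|\le b$. Monotonicity, convexity and $\nabla u(0)=0$ give

$$\sum_jG(|x_j-x_i|^2-b^2)\ge\sum_jG(|x_j|^2-2x_i\cdot x_j)\ge u(0)+x_i\cdot\nabla u(0)=u(0).$$

By Eq. (6), $u\le V^*+2/(3b)$ everywhere.

The nonnegative function $1/r-G_0(r^2)$ has integral $5\pi b$ over the plane. Replacing $G_0$ by $G$ adds at most $\int_{r<b}G_0\,d^2r\le2\pi b^2G_0(b^2)<\pi b$. Since $D$ has area $\pi$, we obtain $\bar V\le V^*+2/(3b)+6nb$. The choice $b=1/(3\sqrt n)$ gives Eq. (5).

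Equation (5) controls the cost of adding or removing several electrons. Write $v_n=\bar V(X_n)$. One electron contributes at most 2 to $\bar V$, the extreme case being the center of a disk. We can add $m$ electrons independently and uniformly in $D$. We can also remove $m\le n$ electrons one by one, always taking the one at the highest potential. These trial states give

$$\begin{aligned}U_{n+m}&\le U_n+mv_n+m(m-1),\\ U_{n-m}&\le U_n-mv_n+m(m-1)+4m\sqrt n .\end{aligned}\tag{7}$$

Their sum for $m=1$ is the upper bound in Eq. (4).

If $(N,U_N)$ lies on the lower convex hull of the sequence $(U_n)_{n\ge0}$, then $\kappa_N\ge0$. Otherwise, since $U_n$ grows quadratically, there are $p<N<q$ and constants $\mu,a$ such that $e_n=U_n-\mu n-a$ is nonnegative for all $n$ and vanishes at $p$ and $q$. Then

$$(q-p)^2\le p+q .\tag{8}$$

This inequality comes from Ref. [11] and uses the cutting method of Ref. [15]. We recall the argument. Exchange the parts of $X_p$ and $X_q$ on one side of a line. The total electron number is conserved, so the total energy cannot decrease. Give the points of $X_q$ charge $+1$ and those of $X_p$ charge $-1$, cancelling common points. The resulting charges $\sigma_i$ then obey $\sum\sigma_i\sigma_j/|x_i-x_j|\le0$, summed over pairs separated by the line. The measure of the lines separating two points is proportional to their distance. Integration over lines thus gives $\sum_{i<j}\sigma_i\sigma_j\le0$, which implies Eq. (8).

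Since $q-p\ge2$, Eq. (8) gives $p\ge1$ and $q-p\le2\sqrt p$. The second line of Eq. (7) and $e_{p-1}\ge0$ give $v_p-\mu\le4\sqrt p$. The first line then gives $e_n\le12p$ for $p\le n\le q$. For these $n$, apply both lines with $m=\lceil\sqrt p\,\rceil$ and use $e_{n\pm m}\ge0$:

$$-13\sqrt p\le v_n-\mu\le13\sqrt p+4\sqrt n .$$

Finally, Eq. (7) with $m=1$ yields $\kappa_N\ge v_{N+1}-4\sqrt{N+1}-v_{N-1}\ge-34\sqrt N$. This proves (B).

We now come to the mechanism that saturates this bound. In a narrow dot the electrons form a zigzag chain [16], alternating between the two walls. *If the geometry fixes how the zigzag ends, every second electron number forces a defect.* The defect energy is set by the distance between neighboring electrons rather than by the size of the dot. Below we work with domains of a convenient area $A$. Rescaling to area $\pi$ multiplies every $U_n$ by $\sqrt{A/\pi}$.

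For the first part of (C), put $\Lambda=\ln N$. Take the half-stadium with bottom side $[0,1]\times\{0\}$ and height $w=1/(N\Lambda^2)$. Let $N/2\le n\le3N$. Write the positions as $(x_i,y_i)$ with $x_i$ increasing, and put $r_{ij}=|x_i-x_j|$.

At least half of the bottom side lies at horizontal distance at least $1/(4n)$ from all points of $X_{n-1}$. Averaging the position of an added electron over this set gives $\mu_n\le CN\Lambda$. On the other hand, $\sum_i(x_{i+d}-x_i)\le d$ implies $\sum_i1/r_{i,i+d}\ge(n-d)^2/d$. Since $2U_n/n\le V^*(X_n)\le\mu_n$, we find for $X_n$ that

$$r_{i,i+1}\ge r_0:=\frac{c}{N\Lambda}\gg w,\qquad cN\Lambda\le V^*\le CN\Lambda .\tag{9}$$

Let $Y(x)$ be the energy of the perfect zigzag with abscissas $x_i$ and heights $0,w,0,\dots$. Let $Y_n$ be its minimum over $x_i\in[0,1]$ with spacings at least $r_0$.

The sequence $Y_n$ is convex, by Aubry's exchange argument [17] (compare Ref. [9] for a straight chain). Pad a minimizer for $n-1$ with the end points $\mp\infty$. Its termwise maximum and minimum with a minimizer for $n+1$ are two admissible $n$-point chains. Each pair term is convex in $r_{ij}$, so the total energy does not increase.

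Now put $\Gamma(r)=1/r-(r^2+w^2)^{-1/2}$. For $0<t<w$, obtain $X^t$ from $X_n$ by moving the electrons above height $t$ to height $w$ and the rest to height 0. For $r\ge r_0$, the function $1/r-(r^2+y^2)^{-1/2}$ is convex in $y\in[0,w]$, so it is at most $(y/w)\Gamma(r)$. Hence

$$U_n\ge\frac1w\int_0^wW(X^t)\,dt .\tag{10}$$

Since $\Gamma(r)=\int_0^\infty\Gamma''(\ell)(\ell-r)_+\,d\ell$, we also have

$$W(X^t)=\sum_{i<j}\frac1{r_{ij}}-\iint_{a<a'}\Gamma''(a'-a)\,n_+n_-\,da\,da',\tag{11}$$

where $n_\pm$ count the upper and lower electrons with abscissa in $[a,a']$. Here $\Gamma''>0$, and alternation maximizes $n_+n_-$ in every interval at once. Thus $U_n\ge Y(x)\ge Y_n$.

For odd $n$ the zigzag fits into the dot, because both ends lie on the bottom and $r_0>w$. So $U_n=Y_n$. For even $n$, moving the last electron to the bottom gives $U_n\le Y_n+Cw^2/r_0^3\le Y_n+CN/\Lambda$. By convexity of $Y_n$,

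$$\kappa_n\ge-CN/\Lambda\qquad(N-1\le n\le2N+1).\tag{12}$$

A defect would be cheap inside a large gap of the chain, so we show that $r_{i,i+1}\le\Lambda/N$ for these $n$. Consider $u(x,h)=\sum_j[(x-x_j)^2+h^2]^{-1/2}$.

At $h=1/N$, each term is bounded by the kernel equal to $1/r$ for $r\ge h$ and to its tangent line for $r<h$. The sum of these kernels is convex between electrons, so its maximum lies at an electron. Hence $u(x,1/N)\le V^*+CN/\Lambda+2N\le V^*+3N$. Also $u(x,1)\le3N$. Viewing $h$ as the distance from an axis in three dimensions, $u$ is harmonic and decays at infinity. The maximum principle gives

$$u(x,h)\le3N+V^*\,\frac{\ln(1/h)}{\Lambda}\qquad(1/N\le h\le1).$$

At the midpoint $x$ of a gap longer than $\Lambda/N$, this and Eq. (9) would give

$$u(x,0)\le(1+2/\Lambda)\,u(x,\sqrt\Lambda/N)\le V^*+CN-cN\ln\Lambda .$$

But $\kappa_n\le u(x,0)-V^*$, by inserting an electron at $(x,0)$ or removing the one at the highest potential. For large $N$ this contradicts Eq. (12).

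Let $n$ be even, and suppose first that an end electron has $y>w/2$. The rounded wall then keeps it at least $w/8$ from that end of $[0,1]$. Stretching the abscissas by the factor $1+w/8$ shows that $Y(x)-Y_n\ge cwY(x)\ge cN/\Lambda$.

Otherwise both ends of $X^t$ lie on the bottom for all $t>w/2$, so two neighbors have equal height. The intervals containing only these two contribute nothing to the integral in Eq. (11), whereas they would for a zigzag. Among them is a set of measure $r_0^2$ with lengths $\ell\in[r_0,2\Lambda/N]$, where $\Gamma''(\ell)\ge w^2/\ell^5$.

In both cases $U_n\ge Y_n+cN/\Lambda^{11}$. Therefore $\kappa_n\ge cN/\Lambda^{11}$ for every odd $n\in[N,2N]$, while $\langle\kappa\rangle=(\mu_{2N+1}-\mu_N)/(N+1)\le C\Lambda$. So $\delta\kappa\ge cN/\Lambda^{11}$. Since $A\ge w/2$, rescaling proves the first part of (C).

To remove the logarithms we close the chain into a ring. Take $n$ electrons at the complex positions $\exp(ws_i+\mathrm i\theta_i)$ with $|s_i|\le1$, ordered by angle, with $\theta_{i+n}=\theta_i+2\pi$ and $s_{i+n}=s_i$. Put

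$$\alpha=2\pi/n,\qquad\eta=w/\alpha,\qquad J=\eta^2/2\alpha .$$

Sums over $i$ cover one period. Sums over $d$ cover $1\le d\le n/2$, with weight $\frac12$ at $d=n/2$. Let $o_d=1$ for odd $d$ and $o_d=0$ for even $d$, and let $\psi(\xi)=\min(\xi^2,|\xi|)$. We measure strain and zigzag defects by

$$\xi_{i,d}=\frac{\theta_{i+d}-\theta_i}{d\alpha}-1,\qquad\beta_i=2-|s_i-s_{i+1}|,\qquad q_{i,d}=4o_d-(s_i-s_{i+d})^2,$$

$$S=\sum_i\psi(\xi_{i,1}),\qquad B=\sum_i\beta_i,\qquad Q=\sum_{d,i}\frac{q_{i,d}}{d^3}.$$

Both $|s_i+s_{i+1}|$ and $1-|s_i|$ are at most $\beta_i$. Hence

$$|s_i-(-1)^ds_{i+d}|\le\beta_i+\dots+\beta_{i+d-1},\qquad\sum_i|q_{i,d}|\le12dB .\tag{13}$$

In $Q$, the terms with $d=1$ give at least $2B$, and the other odd $d$ give nonnegative terms. The even $d$ give at least $-2B\sum_{d\text{ even}}d^{-2}\ge-\pi^2B/12$. Thus $Q\ge B$.

The interaction of the pair $(i,i+d)$ is exactly $pF(\theta_{i+d}-\theta_i,z)$, where

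$$F(\theta,z)=\big(4\sin^2\tfrac\theta2+z\big)^{-1/2},\quad z=4\sinh^2\tfrac{w(s_i-s_{i+d})}2,\quad p=e^{-w(s_i+s_{i+d})/2}.$$

Define the reference energy $Z_n(w)=n\sum_dF(d\alpha,z_d)$ with $z_d=4o_d\sinh^2w$. *For $\eta$ below an absolute constant and $n/\ln n\ge\eta^{-4}$,*

$$\begin{aligned}W&\ge Z_n+J\big[Q+S/9\eta^2-C\eta^2(1+B)\big],\\ W&\le Z_n+J\big[Q+C\eta^2(1+B)\big]\quad\text{if }S=0 .\end{aligned}\tag{14}$$

To prove this, write $\theta_0=d\alpha$ and $\theta=\theta_0(1+\xi)\in[0,2\pi]$, and note that $z\le5\eta^2\theta_0^2$. With primes denoting $\theta$-derivatives, we claim

$$F(\theta,z)\ge F(\theta_0,z)+\theta_0F'(\theta_0,z)\,\xi+\frac{\psi(\xi)}{8\theta_0}.\tag{15}$$

On the interval where $2\sin(\theta/2)\ge\theta_0/10$ we have $F''\ge1/(2\theta^3)$, and two integrations give Eq. (15). Outside that interval $F\ge9/\theta_0$, while the right side of Eq. (15) never exceeds $5/\theta_0$. For the last bound, use $\theta_0F\le\pi/2$ and $-\pi^2/4\le\theta_0^2F'\le0$ at $\theta_0$, together with $\theta_0^2F'\le-\frac12$ if $\theta_0\le\pi/2$ and $\xi\le3$ otherwise.

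Multiply Eq. (15) by $p\ge8/9$ and sum over pairs. Because $\sum_i\xi_{i,d}=0$, we may subtract $\theta_0F'(\theta_0,z_d)$ from the coefficient of $\xi_{i,d}$. What remains is $\gamma/\theta_0$ with $\gamma=O(w+\eta^2|q_{i,d}|/d^2)$. For small $\gamma$ we have $\gamma\xi+\psi(\xi)/18\ge-5\gamma^2$. By Eq. (13), the linear and strain terms together are therefore at least $S/(18\alpha)-C\eta^2JB-C\ln n$. They vanish if $S=0$.

It remains to evaluate $\sum pF(\theta_0,z)$. We have

$$F(\theta_0,z)-F(\theta_0,z_d)=Jd^{-3}q_{i,d}\,[1+O(\eta^2+\theta_0^2)] .$$

Also $\sum_i(p-1)=O(wB+nw^2)$, since $|\sum_is_i|\le B/2$. Using Eq. (13) and $\sum_dF(\theta_0,z_d)=O(n\ln n)$, we get

$$\sum pF(\theta_0,z)=Z_n+JQ+O\big(\eta^2JB+(1+B)\ln n\big).$$

As $\ln n\le4\pi\eta^2J$, Eq. (14) follows.

The reference energy is smooth in $n$ up to a small error. Watson's formula [18] states that $\sum_{d=1}^{n-1}\csc(\pi d/n)=(2n/\pi)(\ln n+c_0)+O(1/n)$ for a constant $c_0$. Replacing chords by arcs in $F(\theta_0,0)-F(\theta_0,z_d)$ costs $O(w^2/\theta_0)$ per pair. So

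$$Z_n(w)=\frac{n^2}{2\pi}\Big[\ln n+c_0-\Phi\Big(\frac{nw}{2\pi}\Big)\Big]+O(\ln n),\tag{16}$$

$$\Phi(\eta)=\sum_{d=1,3,5,\dots}\Big[\frac1d-\frac1{\sqrt{d^2+4\eta^2}}\Big]=\tfrac74\zeta(3)\eta^2+O(\eta^4).$$

The function $\Phi$ is analytic near 0, so the second difference of $Z_n$ in $n$ is $O(\ln n)$.

Now take the annulus $e^{-w}\le|x|\le e^w$ with $w=2\pi\eta_0/N$, where $\eta_0$ is a small absolute constant. Let $N-1\le n\le2N+1$. For even $n$, Eq. (14) and the perfect zigzag give $U_n=Z_n+O(\eta^2J)$. For odd $n$, some neighbors have $s_is_{i+1}\ge0$, so $B\ge1$ and $U_n\ge Z_n+J(1-C\eta^2)$. Hence $(-1)^n\kappa_n\ge J\ge cN$ on $[N,2N]$.

The annulus is not chaotic, but *chaos can be imposed without changing these energies*. Let $K$ be a connected region with piecewise smooth boundary and no cusps. Let $T$ be the finite union of its minimizers for the electron numbers of interest, and let $0<A<|K|$.

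Approximate $K$ from inside by a connected polygonal region of area greater than $A$, with a corner at each point of $T$ on the boundary of $K$ and with the rest of $T$ in its interior. Open any holes by thin cuts avoiding $T$. Shrink the result continuously, through simple polygons containing $T$, toward a tree joining the points of $T$, until the area is below $A$. Bend all sides slightly inward, with one small curvature for this compact family. By continuity, one member is a simply connected dispersing billiard $D$ of area $A$. Since $T\subset\overline D\subset K$, it has the same $U_n$ as $K$.

For the annulus we take $A=\pi w$. Rescaling multiplies $\kappa_n$ by $\sqrt w\ge c/\sqrt N$, which completes the proof of (C).

For (D), we give each electron number its own set of teeth on the wall and use zigzag defects to stop the electrons from mixing different sets. Given $M$, we choose a large integer $L$, then a small $\eta_0$, then a large $N$. Put $w=2\pi\eta_0/N$ and $t=\theta/2\pi$, and evaluate $J$ at $n=N$.

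For $k=0,\dots,M+1$, *comb* $k$ consists of the $N+k$ sites where $j=(N+k)t-\phi_k$ is an integer. Two combs $l\ne l'$ *cross* where

$$m=(l'-l)t-(\phi_{l'}-\phi_l)$$

is an integer. Near a crossing, site $j$ of comb $l$ nearly coincides with site $j+m$ of comb $l'$. The crossings do not depend on $N$. We fix generic phases $\phi_k$, so that all crossings are distinct, and call their number $P$.

About midway between each two consecutive crossings, choose an arc of $t$-length $(L+\delta)/N$, with $\delta=1/(4M+8)$. Place it so that it contains exactly $L$ sites of every comb and its ends are at angular distance more than $N^{-2}$ from all sites. This is possible because each comb excludes only a fraction $\delta+o(1)$ of the positions.

These arcs divide the ring into sectors with one crossing each. In each sector, give the sites of each comb alternating signs. For the two combs that cross there, give the sites $j$ and $j+m$ opposite signs.

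For $\tau\in[0,\frac12]^{M+2}$, put $w_k=w[1-\tau_k/(7\zeta(3)N)]$. The region $K_\tau$ consists of the thin ring $|s|\le\eta_0$ and one radial tooth at each signed site. A tooth of comb $k$ has angular width $N^{-2}$ and reaches $s=\pm w_k/w$ according to its sign. By Eq. (16), for $n=N+k$,

$$Z_n(w_k)=Z_n(w)+J\,[\tau_k+O(\eta_0^2)] .\tag{17}$$

We need the value of $Q$ for sequences with $P$ well-separated blocks of $L$ consecutive entries satisfying $|s_i|\le2\eta_0$. Let $s^0$ vanish on the blocks and alternate between $\pm1$ on each segment between them. The terms of $Q(s^0)$ with $d\le L$ add up to a number $Q_0$ that depends only on $P$ and $L$. For each $d>L$, at most $2Pd$ terms are nonzero. So $Q(s^0)=Q_0+O(P/L)$, whatever the signs on the segments.

For a general such sequence, let $B_{\rm in}$ be the sum of $\beta_i$ over bonds inside segments. Then

$$Q(s)\ge Q_0+B_{\rm in}-CP(1/L+L\eta_0).\tag{18}$$

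To see this, set the block entries to zero, which changes $Q$ by $O(PL\eta_0)$, and compare with $s^0$ pair by pair. Pairs with a member in a block contribute nonnegatively to $Q(s)-Q(s^0)$. Pairs within a segment contribute at least $B_{\rm in}$, as in the proof of $Q\ge B$. The remaining pairs straddle a block and contribute $O(P/L)$.

For $n=N+k$, put one electron at each site of comb $k$: at the tip of its tooth, or at $s=0$ inside the arcs. This state has $S=0$ and $B=2PL$ relative to the width $w_k$. With our choice of parameters, Eqs. (14) and (17) give

$$U_n\le Z_n(w)+J\,[Q_0+\tau_k+\tfrac1{10}] .\tag{19}$$

Consider a minimizer. Equations (14) and (19) and $Q\ge B$ imply $B=O(1)$ and $S=O(\eta_0^2)$, where the constants now depend on $M$ and $L$. Every angular spacing is thus $\alpha[1+O(\eta_0)]$. So each arc contains at least $L$ electrons, and Eq. (18) applies.

Call an electron *seated* if $|s_i|>\frac12$. It then lies in a tooth, and at most $2B$ electrons are not seated. Let $i<i'$ be consecutive seated electrons, at site $j$ of comb $l$ and site $j'$ of comb $l'$. The spacing estimate gives

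$$j'-j=i'-i+(l'-l)t_i-(\phi_{l'}-\phi_l)+O(\eta_0).\tag{20}$$

Suppose $l\ne l'$. Then $t_i$ is within $O(\eta_0)$ of a crossing of these combs, and $j'=j+m+i'-i$. By our choice of signs, $s_i$ and $(-1)^{i'-i}s_{i'}$ have opposite signs. Equation (13) gives $B_{\rm in}\ge1$, and Eqs. (14) and (18) then contradict Eq. (19).

So all seated electrons use one comb $l$, and Eq. (20) gives $j'-j=i'-i$. Summing around the ring shows that $l=k$. All electrons therefore lie in the annulus of width parameter $w_k$. Applying Eqs. (14) and (18) with that width gives the reverse of Eq. (19), with $-\frac1{10}$ in place of $\frac1{10}$.

By Eq. (16), $Z_{N+k}(w)$ is affine in $k$ up to $O(\ln N)$. Hence

$$U_{N+k}=a_0+a_1k+J\,[\tau_k+\rho_k(\tau)],\qquad|\rho_k|\le\tfrac18 ,\tag{21}$$

with $a_0,a_1$ independent of $\tau$. The function $\rho$ is continuous because $K_\tau$ varies continuously. For any $y\in[\frac18,\frac38]^{M+2}$, the map $\tau\mapsto y-\rho(\tau)$ sends $[0,\frac12]^{M+2}$ into itself. Brouwer's theorem gives a fixed point, at which

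$$\kappa_{N+k}=J(y_{k+1}-2y_k+y_{k-1}).$$

With $y_0=y_{M+1}=\frac14$, these $M$ second differences can take any values of modulus at most $(M+1)^{-2}$. Finally, replace $K_\tau$ by a dispersing billiard of area $\pi\eta_0w$ and rescale. Since $J\sqrt{\eta_0w}=\eta_0^3\sqrt{N/8\pi}$, this proves (D).

Several comments are in order.

(i) Every histogram of finitely many capacitive energies occurs in (D), including approximations to Gaussian, Wigner and Poisson laws. A constant list gives a chaotic dot with $\delta\chi=O(g^{2/3})$, so the linear enhancement can also vanish on a window. The constant $c_M$ must depend on $M$: applying Eq. (7) to a constant list gives $c_M\le8/(M+1)$.

(ii) The fluctuations are not tied to the mean. In the annulus, a zigzag with one defect shows that $U_n=Z_n+O(N)$ also for odd $n$. Equation (16) then gives $\langle\kappa\rangle=\pi^{-1}\ln N+O(1)$ before rescaling. The dispersing billiard in (C) therefore has $\delta\chi/\langle\chi\rangle\ge cN/\ln N$ at large $g$.

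(iii) Our statements concern $\chi_N$ as defined in Eq. (1) and computed in Ref. [4]. Where $E_N$ is not convex, a gate sweep skips charge states and conductance peaks merge.

(iv) The dots in (C) and (D) are thin and depend on $N$. This agrees with the estimate of Ref. [4] that a crystal chain holds at most about $(\text{perimeter})^2/\text{area}$ electrons. For one fixed shape, (A) and (B) apply, but the true growth of $\delta\kappa$ with $N$ remains open. We take $g\to\infty$ at fixed shape and window, so we do not locate the crossover. The constants are not optimized for experimental electron numbers.

In summary, the linear growth of $\delta\chi$ with interaction strength is a property of exact ground states. At fixed area, its largest possible slope has order $\sqrt N$, and frustrated edge crystals in chaotic dots attain this order. Since any finite addition spectrum can be built into the walls, chaotic single-particle motion alone does not determine the statistics at strong interaction.
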